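# Volume estimates for the top-density singular sets of area-minimizing currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp volume estimate for the singular points of nearly maximal density of an area-minimizing integral $m$-current in $\mathbb R^{m+n}$, in every codimension. In particular, the whole singular set has finite $(m-2)$-dimensional Minkowski content near any point of density at most two.

## 1. Introduction

An $m$-dimensional integral current $T$ without boundary in an open set $U\subset\mathbb R^{m+n}$ is *area-minimizing* if
$$\mathbf M(T)\le \mathbf M(T+\partial Z)$$
for every integral $(m+1)$-current $Z$ with compact support in $U$. A point of $\operatorname{spt}T$ is regular if, near it, $T$ is an integer multiple of a smooth submanifold. The remaining points form the singular set $\operatorname{Sing}T$. We write $\Theta(x)$ for the density of $T$ at $x$.

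The basic examples are complex varieties, such as $\{zw=0\}$ and $\{w^2=z^3\}$ in $\mathbb C^2$. Both have density two at the origin, but the tangent cone of the second is a double plane. A singular point with a tangent cone supported in a plane is called *flat*.

In codimension one there are no flat singular points. In that case Simon [Si] proved that $\operatorname{Sing}T$ is $(m-7)$-rectifiable, and Naber and Valtorta [NV2] obtained the corresponding Minkowski content bound. In higher codimension, Almgren [Alm] proved that $\dim\operatorname{Sing}T\le m-2$; see also De Lellis and Spadaro [DS1, DS2, DS3]. For $m=2$ the singular points are isolated [Ch]. Rectifiability for general $m$ was established by De Lellis, Minter and Skorobogatova [DSk1, DSk2, DMS], and independently by Krummel and Wickramasekera [KW].

These works leave the question, raised in [DSk1, DMS], of whether $\operatorname{Sing}T$ has locally finite $\mathcal H^{m-2}$-measure. Krummel and Wickramasekera split it locally into finitely many locally compact pieces of locally finite measure. The pieces need not be closed, so this does not bound the measure near a given point.

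The closest result to ours is due to Caldini and Skorobogatova [CS]. Near a flat singular point of density $Q$, they show that the *flat* singular points of density $Q$ have finite measure. They also bound the Minkowski content of those whose singularity degree, the order of contact of the sheets, is at least $1+\delta$. They ask whether the content bound holds without this restriction, and note that no suitable monotone quantity is available near degree one. They also leave open whether non-flat or lower-density singular points can accumulate with infinite measure at a flat point.

Our main result treats flat and non-flat points together and allows the density to drop by almost one. Throughout, $m\ge3$ and $n\ge2$.

**Theorem 1.1.** *For any integer $Q\ge2$ and $\eta\in(0,1)$, there exists $\epsilon_0=\epsilon_0(m,n,Q,\eta)>0$ with the following property. Let $T$ be area-minimizing in $U\subset\mathbb R^{m+n}$, and let $p\in U$ satisfy $\Theta(p)<Q+\epsilon_0$. Then there are $r_p>0$ and $C<\infty$ such that*
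$$\mathcal S:=\{x\in\operatorname{Sing}T\cap\mathbf B_{r_p}(p)\mid \Theta(x)\ge Q-1+\eta\}$$
*satisfies, for all $x$ and all $0<r\le s\le r_p$,*
$$\operatorname{Vol}\big(\mathbf B_r(\mathcal S\cap\mathbf B_s(x))\big)\le Cs^{m-2}r^{n+2}.\tag{1.1}$$
*In particular, $\mathcal H^{m-2}(\mathcal S\cap \mathbf B_s(x))\le Cs^{m-2}$.*

Here $\mathbf B_r(\cdot)$ is the $r$-neighborhood and $\operatorname{Vol}$ is Lebesgue measure. The currents $\{w^2=tP(z)\}\times\mathbb R^{m-2}$, with $P$ a polynomial and $t$ small, show that the exponent is sharp and that $C$ cannot be bounded in terms of the mass.

By Allard's theorem [All], singular points have density at least $1+\eta(m,n)$. The case $Q=2$ therefore settles the finiteness question at the first density where branching occurs.

**Corollary 1.2.** *There exists $\epsilon_0(m,n)>0$ such that, for every compact set $K\subset\{\Theta<2+\epsilon_0\}$,*
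$$\operatorname{Vol}\big(\mathbf B_r(\operatorname{Sing}T\cap K)\big)\le C(T,K)\,r^{n+2}\qquad\text{for } r\in(0,1).$$
*In particular, $\mathcal H^{m-2}(\operatorname{Sing}T\cap K)<\infty$.*

For general $Q$, we answer the question of [CS] on Minkowski content for currents in Euclidean space.

**Corollary 1.3.** *Near any point of density $Q\in\mathbb N$, the set of all singular points of density $Q$, flat or not and of any singularity degree, has finite upper $(m-2)$-dimensional Minkowski content.*

We do not control the singular points of density at most $Q-1$ near a point of density $Q\ge3$. The finiteness question in full generality is thus not resolved here.

The proof has three ingredients.

The first is a quantity $\mathcal N$ which is monotone at all scales, flat or not (Proposition 4.3). It is a truncated quotient of the mass ratio minus $Q$ by the height excess. It is related to the planar frequency of [KW], but needs no decay of the excess. Instead, a Łojasiewicz-type inequality (4.5) bounds the error terms by the derivative of a small power of the numerator.

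The second is a frequency for the separation of the sheets, which is needed when the excess decays quickly. We obtain it by fitting a smooth minimal graph to $T$ at each scale. Comparison with minimal graphs was used for stationary varifolds in [BDD, BDF]. Center manifolds enter only through Theorem 2.4, which we quote to find a starting scale.

The third is a covering argument. The two quantities combine into one bounded monotone function, whose drop controls both the Jones numbers and cone splitting (Propositions 5.3 and 5.4). We then sort balls according to whether their pinched points span an $(m-2)$-plane, following [NV1, DMSV, CJN].

Section 2 collects the results that we quote. Section 3 develops the comparison with minimal graphs, and Section 4 constructs the monotone quantities. Section 5 proves a uniform covering theorem, from which Theorem 1.1 is deduced in Section 6.

## 2. Preliminaries

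### 2.1 Notations and conventions

We fix $Q$ and $\eta$, and set $L=1000$ and $r_j=L^{-j}$. Constants may always depend on $m,n,Q,\eta$. Balls in $\mathbb R^{m+n}$ are denoted by $\mathbf B$, and balls in an $m$-plane by $B$.

We identify a linear $m$-plane $\pi$ with its orthogonal projection and write $X=(y,z)\in\pi\times\pi^\perp$. The projection onto the tangent plane of a current is $P$, and $X^\perp=P^\perp X$. The image of $T$ under $X\mapsto(X-x)/r$ is $T_{x,r}$. A dot denotes the derivative with respect to the logarithm of the radius.

Minimizing currents with bounded mass subconverge, both as currents and as varifolds. By nearest point projection, a compact piece of $T$ inside a convex subset of $U$ minimizes mass among all currents with the same boundary.

Let $\chi=c(1-|X|^2)_+^4$, normalized to have integral one on $m$-planes through the origin. Define $\psi$ by $\nabla\chi=-\psi X$, and set
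$$\omega(x,r)=\int\chi\,d\|T_{x,r}\|-Q,\qquad W(x,r)=\int\psi|X^\perp|^2d\|T_{x,r}\|,$$
$$H(x,r)=\min_\pi\int\psi|\pi^\perp X|^2d\|T_{x,r}\|.$$
We fix a minimizing plane $\pi_{x,r}$. By the monotonicity formula and the definitions,
$$\dot\omega=W,\qquad\omega(x,0^+)=\Theta(x)-Q,\qquad r^{m+2}H(x,r)\text{ is nondecreasing}.\tag{2.1}$$
Allard's height bound gives
$$|\pi_{x,r}^\perp X|^2\le CH(x,r)\quad\text{on }\operatorname{spt}T_{x,r}\cap\mathbf B_{3/4}.\tag{2.2}$$

### 2.2 Multiple-valued functions

For a $Q$-valued map $u$, let $\bar u$ be its average and $u^\circ=u-\bar u$. Set
$$H_u(y,r)=r^{-m-2}\int\psi\Big(\frac{y'-y}{r}\Big)|u(y')|^2dy'.$$

**Theorem 2.1** ([Alm], [DS0, Chapter 3]). *Let $u$ be Dir-minimizing in a ball.*

*(a) The map $u$ is continuous and $\bar u$ is harmonic. Subtracting a harmonic function preserves minimality.*

*(b) If $u\not\equiv0$, then $H_u>0$ and $\log H_u(y,r)$ is convex in $\log r$. If it is affine on an interval $[s,t]$, then $u$ is homogeneous about $y$ in $B_t(y)$.*

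*(c) If $u^\circ\not\equiv0$, then $\{u^\circ=0\}$ has dimension at most $m-2$.*

Part (b) is the monotonicity of Almgren's frequency, averaged over radii.

In the next two theorems, $R$ is an integral current with bounded support and no boundary in $B_{4s}\times\pi^\perp$, and $\pi_\#R=Q[\![B_{4s}]\!]$. Its excess measure is
$$\mathbf e(\Omega)=\tfrac12\int_{\Omega\times\pi^\perp}|\vec R-\vec\pi|^2d\|R\|.$$
The current carried by the graph of $f$ is $\mathbf G_f$.

**Theorem 2.2** ([DS1, Proposition 3.2 and Theorem 2.4]). *Let $E=s^{-m}\mathbf e(B_{4s})$.*

*(a) If $CE<\lambda<1$, there are $K\subset B_{3s}$ and a $Q$-valued map $f$ on $B_{3s}$ such that $R=\mathbf G_f$ over $K$, $\operatorname{Lip}f\le C\lambda^{1/2}$, and $|B_{3s}\setminus K|\le Cs^mE/\lambda$.*

*(b) Suppose $R$ is minimizing and $E$ is small. For some $\gamma_1\in(0,1)$, there are $K\subset B_s$ and $f$ on $B_s$ such that $R=\mathbf G_f$ over $K$, $\operatorname{Lip}f\le CE^{\gamma_1}$, and*
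$$|B_s\setminus K|+\Big|\mathbf e(B_s)-\tfrac12\int_{B_s}|Df|^2\Big|\le Cs^mE^{1+\gamma_1}.$$

In (b), expanding the area over $K$ gives $\mathbf e(B_s\setminus K)\le Cs^mE^{1+\gamma_1}$. Hence
$$\int_{B_s\times\pi^\perp}|\vec R-\vec\pi|^4d\|R\|\le Cs^mE^{1+\gamma_1}.\tag{2.3}$$

**Theorem 2.3** ([DMS, Theorem 3.2]; see also [KW, Part II]). *Suppose $R$ is minimizing, with mass at most $(Q+\frac12)|B_{2s}|$ over $B_{2s}$. Let $Z\subset\pi^\perp$ have at most $Q$ points, and suppose*
$$E:=s^{-m-2}\int_{B_{2s}\times\pi^\perp}\operatorname{dist}^2(z,Z)\,d\|R\|\le1.$$
*Then $\operatorname{dist}(z,Z)\le CsE^{1/2}$ on the part of $\operatorname{spt}R$ over $B_s$.*

### 2.3 The order of branching

A *sheet* in an open ball is the graph of an $\epsilon_1$-Lipschitz map $\pi\to\pi^\perp$ which is smooth and minimal inside that ball. The constant $\epsilon_1(m,n)$ is so small that Allard's theorem applies to graphs of slope comparable to $\epsilon_1$.

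Let $\mathfrak h(x,r)$ be the infimum of all $h$ such that $\operatorname{spt}T\cap\mathbf B_{r/2}(x)$ lies within distance $hr$ of a sheet in $\mathbf B_{r/2}(x)$. Then $r\mathfrak h(x,r)$ is monotone under inclusion of these balls, and $\mathfrak h^2\le CH$ by (2.2).

**Theorem 2.4** ([DS2, DS3, DSk1]). *Let $p$ be a singular point all of whose tangent cones are flat. Then there are $N$ and $t_k\to0$ such that $\mathfrak h(p,t_k)\ge t_k^N$.*

We indicate how this is read off from the cited papers, in the normalization of [DSk1, Section 2]. Given $t_k\to0$, they provide, along a subsequence and at comparable radii, rescaled center manifolds converging to a tangent plane, with $Q$-valued normal maps $N_k$. The graph of $N_k$ agrees with the current off a set of vanishing measure [DS2, Theorem 2.4]. The maps $N_k/\|N_k\|_{L^2}$ converge in $L^2$ to a map with zero average [DS3, Theorem 6.2], [DSk1, Section 2.1]. Thus some normal fiber contains two points of the support at distance at least $c\|N_k\|_{L^2}$, and $\mathfrak h(p,Ct_k)\ge c\|N_k\|_{L^2}$.

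If there are finitely many intervals of flattening, the frequency is bounded on the last one [DS3, Theorem 5.1], so $\|N_k\|_{L^2}$ is at least a power of $t_k$. Otherwise, take $t_k$ comparable to the lower endpoints of the intervals. There a Whitney cube of comparable size has stopped, and [DS2, Propositions 3.1 and 3.4] give $\|N_k\|_{L^2}\ge ct_k$; compare [DSk1, Lemma 4.5].

### 2.4 The discrete Reifenberg theorem

For a measure $\mu$, set
$$\beta^2_\mu(x,\rho)=\inf_\Pi\rho^{-m}\int_{\mathbf B_\rho(x)}\operatorname{dist}^2(\cdot,\Pi)\,d\mu,$$
where $\Pi$ ranges over affine $(m-2)$-planes.

**Theorem 2.5** ([NV1, Theorem 3.4]). *There are $\delta_R,C_R>0$ with the following property. Let $\mathbf B_{\rho_x}(x)\subset\mathbf B_2$ be disjoint balls centered in $\mathbf B_1$, and let $\mu=\sum\rho_x^{m-2}\delta_x$. If*
$$\int_{\mathbf B_\varrho(y)}\int_0^\varrho\beta^2_\mu(x,\rho)\frac{d\rho}\rho\,d\mu(x)\le\delta_R\varrho^{m-2}$$
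*for all $\mathbf B_\varrho(y)\subset\mathbf B_2$, then $\mu(\mathbf B_1)\le C_R$.*

## 3. Comparison with minimal graphs

In this section we study a current lying close to a minimal graph. All errors will be measured in terms of the distance to the graph, which may be far smaller than the distance to any plane.

**Definition 3.1.** Let $20\le s\le L$ and $0<h\le\kappa$. A *$(\kappa,h)$-pair* over $B_s\subset\pi$ consists of:

- a minimizing current $T$ in $B_s\times\pi^\perp$, with $\pi_\#T=Q[\![B_s]\!]$ and $\mathbf M(T)\le2Q|B_s|$;
- a solution $\varphi:B_s\to\pi^\perp$ of the minimal surface system, with $\|\varphi\|_{C^3}\le\kappa$ and $|z-\varphi(y)|\le h$ on $\operatorname{spt}T$.

The *flattened current* $R$ is the image of $T$ under $(y,z)\mapsto(y,z-\varphi(y))$. We write $\tau=|\vec R-\vec\pi|$, and $d$ for the distance to the graph of $\varphi$.

We always take $\kappa$ sufficiently small. We first extend (2.3) to a variable plane. Set $\gamma=2\gamma_1/(m+2)<1/2$.

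**Lemma 3.2.** *Let $T$ be minimizing in $\mathbf B_2$, with mass at most a fixed constant. Let $\xi$ be a $1$-Lipschitz field of unit simple $m$-vectors, and let $E=\int_{\mathbf B_2}|\vec T-\xi|^2d\|T\|$. Then*
$$\int_{\mathbf B_1}|\vec T-\xi|^4d\|T\|\le CE^{1+\gamma}.$$

*Proof.* We may assume that $E$ is small. If $\xi$ is constant, compactness shows that $T$ is close to boundedly many parallel planes. Around each point of $\operatorname{spt}T\cap\mathbf B_1$, we can therefore choose $t\in[\frac14,\frac12]$ such that the support misses $\{|y|\le\frac14,|z|=t\}$. We apply (2.3) to the part in $\{|y|<\frac14,|z|<t\}$, taking $\gamma_1$ to work for the boundedly many multiplicities that occur. This proves the estimate with exponent $1+\gamma_1$.

In general, for almost every $X\in\mathbf B_1$ with $\vec T(X)\ne\xi(X)$, there is a largest $\rho\le1$ such that
$$\int_{\mathbf B_\rho(X)}|\vec T-\xi|^2\ge\rho^{m+2}.$$
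It satisfies $\rho^{m+2}\le E$. By maximality and the Lipschitz bound, $\int_{\mathbf B_{10\rho}(X)}|\vec T-\xi(X)|^2\le C\rho^{m+2}$. The constant case gives
$$\int_{\mathbf B_{5\rho}(X)}|\vec T-\xi|^4\le C\rho^{m+2+2\gamma_1}\le CE^\gamma\int_{\mathbf B_\rho(X)}|\vec T-\xi|^2.$$
Summing over a Vitali subfamily finishes the proof. ∎

**Lemma 3.3.** *The following hold for a $(\kappa,h)$-pair.*

*(a) Every piece of $R$ minimizes the excess up to a factor $1+C\kappa$, among currents with the same boundary and compact support over $B_s$.*

*(b) Over $B_{4s/5}$, we have $\int\tau^2d\|R\|\le Ch^2$ and $\int\tau^4d\|R\|\le Ch^{2+2\gamma}$.*

*(c) For a vector field $Y$ supported over $B_{s/2}$, with vertical part $Y^z$,*
$$\Big|\int\operatorname{div}_RY\,d\|R\|\Big|\le C\kappa h\Big(h\|Y\|_{C^1}+\sup_{\operatorname{spt}R}|\partial_yY^z|\Big).$$

*(d) We have $d^2\le C\int\psi d^2\,d\|T\|$ on $\operatorname{spt}T\cap\mathbf B_{1/2}$.*

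*Proof.* Let $\mathscr A(p)=\det(I+p^Tp)^{1/2}$. Let $dy^{a,i}$ be the form $dy=dy^1\wedge\dots\wedge dy^m$ with $dy^a$ replaced by $dz^i$. The minimal surface system says that
$$\alpha=\mathscr A(D\varphi)\,dy+\sum_{a,i}\partial_{p^i_a}\mathscr A(D\varphi)\,dy^{a,i}$$
is closed. For a simple $m$-vector $\xi$, let $e(y,\xi)$ be the norm of its image under $(y,z)\mapsto(y,z+\varphi(y))$, minus $\alpha(\xi)$. Since $\alpha$ is closed, $R$ minimizes $\int e$.

The function $e$ is smooth in $(D\varphi(y),\xi)$ and vanishes to second order at $\xi=\vec\pi$. When $D\varphi=0$ it equals $e_0(\xi)=|\xi|-dy(\xi)$, which is $\frac12|\xi-\vec\pi|^2$ on unit vectors. Hence $e_1=e-e_0$ satisfies, along $R$,
$$|e_1|+|\partial_ye_1|\le C\kappa\tau^2,\qquad|\partial_\xi e_1|\le C\kappa\tau.\tag{3.1}$$
The first bound holds equally for competitors, and (a) follows.

For (b), let $t<t'<s$. Push $R$ forward by $(y,z)\mapsto(y,\zeta(y)z)$, where the cutoff $\zeta$ vanishes on $B_t$ and equals one outside $B_{t'}$. The image has no excess over $B_t$. Since $e_0(\xi)\le C|\xi-\vec\pi|^2$ for all $\xi$, part (a) gives
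$$\mathbf e(B_t)\le C\mathbf e(B_{t'}\setminus B_t)+Ch^2(t'-t)^{-2}.$$
Hole filling and the usual iteration give $\mathbf e(B_{9s/10})\le Ch^2$. The second estimate follows from Lemma 3.2, applied to $T$ with $\xi(y,z)$ the tangent plane of the graph of $\varphi$ over $y$.

For (c), the first variation of $\int e$ vanishes, and that of $\int e_0$ is $\int\operatorname{div}_RY$. The flow of $Y$ changes $\vec R$ at the rate
$$(\operatorname{div}_RY)\vec R+O(\tau|DY|+|\partial_yY^z|).$$
As $e_1$ is one-homogeneous, (3.1) and (b) bound the first variation of $\int e_1$ as required.

For (d), the Hessian of $d^2/2$ has $n$ eigenvalues equal to one. The other $m$ are $-k_id/(1-k_id)$, where the $k_i$ are principal curvatures of the graph and $\sum k_i=0$. Thus $\operatorname{div}_T\nabla d^2\ge-Cd^2$, and the mean value inequality [MS] applies; compare [BDD]. ∎

For $y_0\in B_3$ and $\rho\le 1$, define $\omega_R$ and $W_R$ as before, with $R$ in place of $T$. Set
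$$H_R=\int\psi|z|^2d\|R_{y_0,\rho}\|,\qquad G_R=\int\psi\,X^\perp\!\cdot z\,d\|R_{y_0,\rho}\|.$$

**Lemma 3.4.** *For $\rho\in[L^{-2},1]$, we have $W_R+H_R\le Ch^2$. Up to errors $O(\kappa^{2\gamma}h^2)$,*
$$\dot\omega_R=W_R,\qquad\dot H_R=-2G_R,\qquad G_R=-2\omega_R.\tag{3.2}$$
*Suppose also that $H_R\ge ch^2$. Then $J_R=\omega_R/H_R$ and $a=G_R/H_R$ are bounded, and up to errors $O(\kappa^{2\gamma})$,*
$$\frac{\dot H_R}{H_R}=4J_R,\qquad\dot J_R=\mathcal D_R:=\frac1{H_R}\int\psi|X^\perp-az|^2d\|R_{y_0,\rho}\|.\tag{3.3}$$
*The constants in the second statement depend on $c$.*

*Proof.* The first bound follows from $|X^\perp|\le|z|+C\tau$. For any test function $\zeta$, the derivative of $\int\zeta\,d\|R_{y_0,\rho}\|$ is
$$-\int X^\perp\!\cdot\nabla\zeta-\int\operatorname{div}_R(\zeta X).$$
The last term is $O(\kappa h^2)$ by Lemma 3.3(c). The choices $\zeta=\chi$ and $\zeta=\psi|z|^2$ give the first two identities.

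Next take $Y=\chi z$. Since $\operatorname{div}_Rz=\tau^2+O(\tau^4)$, we obtain $\int\chi\tau^2=H_R-G_R$, up to the stated error. The projection condition gives $Q=\int\chi(y)(1-\tau^2/2)$, and $\chi(X)=\chi(y)-\frac12\psi|z|^2+O(|z|^4)$. Therefore $2\omega_R=\int\chi\tau^2-H_R=-G_R$, again up to the stated error.

Finally, (3.3) follows by the quotient rule, because $\mathcal D_R=(W_RH_R-G_R^2)/H_R^2$. ∎

We now apply Theorem 2.2(a) to $R$ with $\lambda=h^{1/m}$, and project the values onto $\{|z|\le h\}$. This gives $f$ and $K$ over $B_{3s/5}$ such that
$$\operatorname{Lip}f\le Ch^{1/2m},\qquad|B_{3s/5}\setminus K|+\mathbf M(R-\mathbf G_f)\le Ch^{2-1/m},\qquad\int|Df|^2\le Ch^2.\tag{3.4}$$

**Lemma 3.5 (Blow-up).** *Consider $(\kappa_k,h_k)$-pairs over $B_s$ with $\kappa_k\to0$.*

*(a) A subsequence of $u_k=f_k/h_k$ converges in $L^2$ to a map $u$ which is Dir-minimizing in $B_{s/2}$. For continuous $\zeta$ supported over $B_{s/2}$,*
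$$\int\zeta(y,z/h_k)\,d\|R_k\|\to\int\sum_i\zeta(y,u_i(y))\,dy.\tag{3.5}$$

*(b) Suppose $\varphi_k=0$. If $\Theta(y_k,z_k)\ge Q-1+\eta$, $y_k\to y_0\in B_{s/2}$ and $z_k/h_k\to z_0$, then $u(y_0)=Q[\![z_0]\!]$.*

*Proof.* (a) Compactness and (3.5) follow from (3.4). For minimality we adapt the comparison argument of [DS1]. Let $\boldsymbol\xi$ be the energy-preserving bi-Lipschitz embedding of the space of $Q$-points, and let $\boldsymbol\rho$ be a Lipschitz retraction onto its image [DS0, Chapter 2]. Since $1_{K_k}D(\boldsymbol\xi\circ u_k)\rightharpoonup D(\boldsymbol\xi\circ u)$,
$$\tfrac12\int_{B_t}|Du|^2\le\liminf h_k^{-2}\mathbf e_k(B_t).$$

Let $v$ agree with $u$ outside $B_{s/2}$, and let $\epsilon>0$. After passing to a subsequence, choose $s/2<t_1<t_2<t_3<3s/5$ so that $u$ and all $u_k$ have energy at most $\epsilon$ in $B_{t_3}\setminus B_{t_1}$. Let $v'$ be a Lipschitz approximation of $v$, and let $\zeta$ be a cutoff equal to one on $B_{t_1}$ and supported in $B_{t_2}$. Set
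$$v_k=\boldsymbol\xi^{-1}\boldsymbol\rho\big(\zeta\,\boldsymbol\xi(v')+(1-\zeta)\,\boldsymbol\xi(u_k)\big).$$
Then $\operatorname{Lip}(h_kv_k)\to0$. If $v'$ is close enough to $v$ in $L^2$ and in energy, then
$$\limsup\int_{B_{t_3}}|Dv_k|^2\le\int_{B_{t_1}}|Dv|^2+C\epsilon.$$

At some radius in $(t_2,t_3)$, the slice of $R_k-\mathbf G_{f_k}$ has mass $O(h_k^{2-1/m})$. By the isoperimetric inequality, it bounds a current of mass $o(h_k^2)$ in the closed cylinder. Adding this filling to $\mathbf G_{h_kv_k}$ gives a competitor for $R_k$. Lemma 3.3(a) now yields $\int_{B_{t_1}}|Du|^2\le\int_{B_{t_1}}|Dv|^2+C\epsilon$. Thus $u$ is minimizing.

(b) Let $Z$ be the set of values of $u(y_0)$, and let $\epsilon>0$. By continuity of $u$, (3.5) and Theorem 2.3, there is $\rho>0$ such that $\operatorname{dist}(z/h_k,Z)\le\epsilon$ on the support over $B_\rho(y_0)$, for large $k$. If $Z$ had two or more points, $T_k$ would split there into minimizing currents with disjoint supports, each of mass at most $(Q-1+o(1))|B_\rho|$. Monotonicity would then give $\Theta(y_k,z_k)\le Q-1+o(1)$. Hence $Z$ is a single point, which must be $z_0$. ∎

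We will use the following consequence of graphicality. Let $g=|f^\circ|/h$, $\rho\in[\frac14,1]$ and $a\in\mathbb R$. Let $x=(y_0,z_0)$ with $y_0\in B_3$ and $|z_0|\le h$, and let $|\pi'-\pi|\le Ch$. Then
$$\int_{K\cap B_{\rho/2}(y_0)}\big|(y-y_0)\cdot\nabla g-(1-a)g\big|^2\le\frac C{h^2}\int\psi|X^\perp-a\pi'^\perp X|^2d\|R_{x,\rho}\|+Ca^2h^2.\tag{3.6}$$

To see this, write $x+\pi'$ as the graph of an affine map $\ell$. Then $\pi'^\perp(X-x)=(0,z-\ell(y))+O(h^2)$ on $\operatorname{spt}R$. On the graph of a value $f_i$ we have $|P^\perp(v,w)|\ge\frac12|w-Df_iv|$. So the right side of (3.6) controls $h^{-2}$ times the integral of
$$\sum_i|f_i-z_0-a(f_i-\ell)-Df_i(y-y_0)|^2.$$
Subtracting the average over $i$ decreases this sum and removes $z_0$ and $\ell$. The Cauchy–Schwarz inequality then gives (3.6).

Finally, we measure the separation of the sheets without reference to any graph. Set
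$$V_\pi(x,\rho)=\inf_v\int\psi|z-v(y)|^2d\|T_{x,\rho}\|,$$
where $v:\pi\to\pi^\perp$ ranges over Borel maps. Let $V(x,\rho)$ be this quantity for $\pi=\pi_{x,\rho}$. Clearly $V\le H$.

For a pair, a point $x\in\operatorname{spt}T$ over $B_3$, and $\rho\in[\rho_0,2]$, we have $H(x,\rho)\le C(\rho_0)\kappa^2$. Since $T$ projects onto $B_s$, it follows that
$$|\pi_{x,\rho}-\pi|\le C(\rho_0)\kappa.\tag{3.7}$$

**Lemma 3.6 (Fitting).** *Given a $(\kappa,h)$-pair over $B_{L/4}$, we can change $\varphi$ to obtain a $(C\kappa,Ch)$-pair over $B_{20}$ with the following properties. The average $\bar z$ of its flattened current, defined by $Q\int\zeta\bar z\,dy=R(\zeta z\,dy)$, satisfies $\|\bar z\|_{L^1}\le C\kappa h$. For $x\in\operatorname{spt}T$ over $B_3$, $\rho\in[\rho_0,1]$ and $\kappa\le\kappa(\rho_0)$,*
$$|V(x,\rho)-H_R(\pi x,\rho)|\le C(\rho_0)\kappa h^2.\tag{3.8}$$

We call this the *fitted pair*.

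*Proof.* Start with a pair over $B_s$, $s\ge L/8$, and its average $\bar z$. Let $\zeta\in C_c^\infty(B_{s/2})$. Since $\partial R=0$,
$$Q\int\bar z^i\Delta\zeta=-\sum_aR(\partial_a\zeta\,dy^{a,i})=-\int\operatorname{div}_R(\zeta\partial_{z^i})+O(h^2\|\zeta\|_{C^1}).$$
By Lemma 3.3(c), $\Delta\bar z$ is the divergence of a measure of mass at most $C\kappa h$. Subtracting the Newtonian potential of this divergence gives a harmonic $v$ with $\|\bar z-v\|_{L^1(B_{s/2})}\le C\kappa h$. In particular, $\|v\|_{C^3(B_{s/3})}\le Ch$.

Write the minimal surface system as $\Delta\varphi=\mathcal Q(\varphi)$. On maps of $C^{2,1/2}$-norm $O(\kappa)$, the map $\mathcal Q$ has Lipschitz constant $O(\kappa)$ into $C^{0,1/2}$. The contraction principle solves
$$\Delta w=\mathcal Q(\varphi+v+w)-\mathcal Q(\varphi)\ \text{ in }B_{s/3},\qquad w=0\ \text{ on }\partial B_{s/3},$$
with $\|w\|_{C^{2,1/2}}\le C\kappa h$. We replace $\varphi$ by $\varphi+v+w$. Interior estimates give the $C^3$ bound, and the new average satisfies $\|\bar z\|_{L^1}\le C\kappa h$.

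In the infimum defining $V_\pi(x,\rho)$, we may restrict to graphs of maps $\varphi+b$ with $|b|\le Ch$. Put $\zeta(y)=\rho^{-m-2}\psi((y-\pi x)/\rho)$. Up to $O(\kappa h^2)$, the quantity being minimized is
$$R(\zeta|z-b|^2dy)=R(\zeta|z|^2dy)-2Q\int\zeta\,b\cdot\bar z+Q\int\zeta|b|^2.$$
The middle term is $O(\kappa h^2)$. Hence, up to that error,
$$V_\pi(x,\rho)=H_R(\pi x,\rho)=\rho^{-m-2}\int\psi\Big(\frac{X-x}\rho\Big)d^2\,d\|T\|.\tag{3.9}$$

Let $\pi'=\pi_{x,\rho}$. By (3.7), the original pair is also a $(C\kappa,Ch)$-pair over $B_{L/8}\subset\pi'$. So there is a second fitted graph for which (3.9) holds over $\pi'$. Each fitted graph has slope $O(\kappa)$ over the other plane and can be used in the other infimum. Therefore $|V_\pi-V_{\pi'}|\le C\kappa h^2$, which proves (3.8). ∎

## 4. Monotone quantities

In this section we construct a bounded monotone function of the scale at each point of the following class.

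**Definition 4.1.** A point $x$ is *admissible* if $T$ is minimizing in $\mathbf B_{2L}(x)$, $\Theta(x)\ge Q-1+\eta$, and $\omega(x,2L)\le\frac12$. It is *$(M,\delta)$-controlled*, where $M\ge1$, if in addition:

- (c1) $\omega(x,2L)\le\delta$;
- (c2) $0<H(x,L)\le MH(x,1)$;
- (c3) either $\omega(x,1)\le H(x,1)/6$, or $0<\mathfrak h(x,L)\le M\mathfrak h(x,1)$.

At an admissible point, $|\omega|<1$ and $H\le C$ at all radii $r\le L$. We often omit $x$ from the notation.

**Lemma 4.2.** *Let $x$ be admissible, let $r\le1$, and suppose that $H(x,Lr)$ is positive and sufficiently small. Put $\kappa=CH(x,Lr)^{1/2}$, and consider $T_{x,r}\llcorner\mathbf B_{L/2}$ over $B_{L/4}\subset\pi_{x,Lr}$.*

*(a) With $\varphi=0$, it forms a $(\kappa,\kappa)$-pair.*

*(b) If $\mathfrak h(x,Lr)>0$, it forms a $(\kappa,C\mathfrak h(x,Lr))$-pair with some $\varphi$. In any case, $V(x,r)\le C\mathfrak h(x,Lr)^2$.*

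*Proof.* The height bound is (2.2). If $H(x,Lr)\to0$ along a sequence, the currents converge to a plane with integer multiplicity in $[Q-1+\eta,Q+\frac12]$. This multiplicity is $Q$, and (a) follows.

A nearly optimal sheet passes within $C\kappa$ of every point of $B_{2L/5}$. It is therefore a graph of small slope over $\pi_{x,Lr}$, with $|\varphi|\le C\kappa$ on that disc. Allard's theorem and Schauder estimates give the $C^3$ bound. Using this graph in the definition of $V$ gives the last claim. ∎

### 4.1 Monotonicity relative to planes

Put $\sigma=\gamma/(2+\gamma)$, so that $\gamma(1-\sigma)=2\sigma$. For $H>0$ and a parameter $\epsilon\in(0,1)$, define $J=\omega/H$ and
$$\mathcal N=\operatorname{sgn}(\omega)\Big(\max\{|J|,\epsilon^{-1}|\omega|^\sigma\}+|\omega|^\sigma\Big),$$
$$\mathcal D=\min_{a\in\mathbb R}\Big(\frac1H\int\psi|X^\perp-a\pi_{x,r}^\perp X|^2d\|T_{x,r}\|+a^2H\Big).$$
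Since $H$ is bounded, these definitions give
$$cW\le\mathcal D\le W/H.\tag{4.1}$$
If $\omega\le\delta$, they also give
$$J\le\mathcal N_+,\qquad\mathcal N\le J_++2\epsilon^{-1}\delta^\sigma.\tag{4.2}$$

**Proposition 4.3 (Monotonicity).** *For any $A\ge1$, there exists $\epsilon=\epsilon(A)$ with the following property. Let $x$ be admissible, and suppose $0<H(Lr)\le AH(r)$ for all $r\in[s,t]\subset(0,1]$. Then $|J|+|\mathcal N|\le C(A)$ on $[s,t]$, and*
$$\mathcal N(t)-\mathcal N(s)\ge\sigma\int_s^t\mathcal D\,\frac{dr}r.\tag{4.3}$$
*Moreover, at almost every $r\in[s,t]$ with $H\le\epsilon$,*
$$|\dot H/H-4J|\le C(A)H^\gamma\le\tfrac1{10}.\tag{4.4}$$

*Proof.* The function $H$ is locally Lipschitz. Where it is differentiable, its derivative can be computed with the plane $\pi_{x,r}$ held fixed. Suppose $H\le\epsilon$. By Lemma 4.2 and (3.7), we have a pair over $\pi_{x,r}$ with $\varphi=0$ and $\kappa^2=h^2=C(A)H$. Lemma 3.4 gives (4.4), together with
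$$|J|\le C,\qquad|G+2\omega|\le CH^{1+\gamma},\qquad\dot J\ge\mathcal D-CH^\gamma,$$
where $G=G_R$ and $C=C(A)$. If $H>\epsilon$, then $|J|\le1/\epsilon$. This proves the bounds on $J$ and $\mathcal N$.

The function $\mathcal N$ is continuous, and locally Lipschitz where $\omega\ne0$. The set $\{\omega=0\}$ is an interval, on which $W=\mathcal D=0$ almost everywhere. It remains to estimate $\dot{\mathcal N}$ almost everywhere on $\{\omega\ne0\}$.

**Case 1:** $|J|\le\epsilon^{-1}|\omega|^\sigma$. Here $1/H\le\epsilon^{-1}|\omega|^{\sigma-1}$, so
$$\dot{\mathcal N}=(1+\epsilon^{-1})\sigma|\omega|^{\sigma-1}W\ge\sigma W/H\ge\sigma\mathcal D.$$

**Case 2:** $|J|>\epsilon^{-1}|\omega|^\sigma$. Here $H<\epsilon|\omega|^{1-\sigma}$, and hence
$$H^\gamma\le|\omega|^{2\sigma}\le\epsilon|J||\omega|^\sigma.$$
For small $\epsilon$ this gives $|G|\ge|\omega|$. By the Cauchy–Schwarz inequality, $W\ge G^2/H\ge|\omega||J|$. Therefore
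$$H^\gamma\le\epsilon|\omega|^{\sigma-1}\dot\omega.\tag{4.5}$$
For $\epsilon\le\sigma/C$, we conclude that
$$\dot{\mathcal N}=\dot J+\sigma|\omega|^{\sigma-1}\dot\omega\ge\mathcal D+(\sigma/\epsilon-C)H^\gamma\ge\mathcal D.\qquad∎$$

Next, we show that the doubling hypothesis propagates to all scales.

**Lemma 4.4.** *For any $M$, there exists $A$ such that the following holds for $\delta\le\delta(M)$. At every $(M,\delta)$-controlled point, $0<H(Lr)\le AH(r)$ for all $r\le1$.*

*Proof.* By (c2) and Proposition 4.3, $|J(1)|\le N_0(M)$. Set $A_0=2ML^{m+7+4N_0}$. We claim that, for some $\delta_*>0$ and $\delta\le\delta_*$, the conclusion holds with $A_0$ at all $r$ with $\omega(r)\ge-\delta_*$.

Otherwise, take counterexamples with $\delta_*\to0$. Let $\rho_k<1$ be the largest radius with $H(L\rho_k)\ge A_0H(\rho_k)$. Equality holds there, $H>0$ on $[\rho_k,L]$, and $\omega\to0$ uniformly on that interval. A limit of the currents rescaled by $\rho_k$ is thus a cone in $\mathbf B_L$, for which $H(L)=H(1)$. As $A_0>1$, this forces $H(L\rho_k)\to0$.

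Apply Proposition 4.3 on $[\rho_k,1]$ with constant $A_0$. By (4.2), $J\le N_0+1$ there for large $k$. Let $t_k=\min\{1,L\rho_k\}$. Then (2.1), (c2) and (4.4) give
$$H(L\rho_k)\le ML^{m+2}H(t_k)\le ML^{m+7+4N_0}H(\rho_k).$$
This contradiction proves the claim.

If $\omega(r)<-\delta_*$, the compactness argument of Lemma 4.2 gives $H(r)\ge c(\delta_*)$. Since $H(Lr)\le C$, the lemma follows. ∎

From now on we fix $M$, the resulting $A$, and $\epsilon=\epsilon(A)$. Constants may depend on $M$, and $\delta$ is small depending on them. Let $\Sigma$ be the set of $(M,\delta)$-controlled points.

For $x\in\Sigma$, (4.2)–(4.4) show that
$$\mathcal N(r)\ge\tfrac14\quad\Longrightarrow\quad J\ge\tfrac15,\quad H\le5\delta,\quad\dot H\ge H/2\quad\text{on }[r,1].\tag{4.6}$$
We write $H_j=H(x,r_j)$, and similarly for the other quantities. An index $j\ge0$ is *fast* at $x$ if $\mathcal N_j\ge\frac14$. The fast indices form an initial segment. If there are any, then the second alternative of (c3) holds.

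### 4.2 Monotonicity of the separation

The following example shows why $\mathcal N$ alone does not suffice.

**Example 4.5.** Consider $\{(w-z^2)^2=tP(z)\}\times\mathbb R^{m-2}$. For very small $t$, we have $\mathcal N\approx\frac12$ at every singular point over a long range of scales, because $\mathcal N$ sees only the graph $w=z^2$. The zeros of $P$ are arbitrary, so the singular set need not be close to an $(m-2)$-plane at those scales.

We therefore also consider
$$q_j=\log(V_j/V_{j+1}).$$

**Lemma 4.6.** *Let $x\in\Sigma$ and $j\ge0$. Suppose that $0<\mathfrak h_{j-1}\le b_0\mathfrak h_j$, and that $H_j$ is small depending on $b_0$. Then $\mathfrak h_j^2\le C_0V_j$, with $C_0$ independent of $b_0$.*

*Moreover, rescale so that $x=0$ and $r_j=1$. There is a fitted pair with $\kappa^2\le CH_j(x)$ such that*
$$H_R(y,\rho)\ge ch^2\qquad\text{for }|y|\le2,\ \rho\in[L^{-2},1].\tag{4.7}$$
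*For every $x'\in\operatorname{spt}T\cap\mathbf B_2$, we have $|q_j(x')|+|q_{j+1}(x')|\le C$ and*
$$q_j(x')-q_{j+1}(x')\ge\int_{1/4}^{1/2}\mathcal D_R(\pi x',\rho)\,d\rho-CH_j(x)^\gamma.\tag{4.8}$$
*Here $c$ and $C$ depend on $b_0$.*

*Proof.* Lemmas 4.2(b), 4.4 and 3.6 give a fitted pair with $h=C\mathfrak h_{j-1}$. Its graph extends to a sheet in $\mathbf B_{1/2}$. By Lemma 3.3(d), (3.8) and (3.9),
$$\mathfrak h_j^2\le C(V_j+\kappa h^2).$$
We absorb the last term and obtain $\mathfrak h_j^2\le C_0V_j$. In particular, $H_R(0,1)\ge ch^2$.

If (4.7) failed for every $c$ along a sequence with $\kappa\to0$, Lemma 3.5 would give a nonzero Dir-minimizer vanishing on a ball. This is impossible. The bounds on $q_j$ and $q_{j+1}$ now follow from (3.8).

Let $\lambda=\log L$. By (3.8) and (3.3), up to $O(\kappa^{2\gamma})$,
$$q_j(x')-q_{j+1}(x')=4\int_{-\lambda}^0\int_{t-\lambda}^t\mathcal D_R(\pi x',e^{t'})\,dt'dt.$$
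This implies (4.8). ∎

**Proposition 4.7.** *There are constants $b_0$ and $b$ such that, for small $\delta$, every fast index $j$ at a point of $\Sigma$ satisfies the hypotheses of Lemma 4.6, and*
$$|q_j|\le b,\qquad q_{j+1}\le q_j+bH_j^\gamma.\tag{4.9}$$

*Proof.* By (c3), Lemma 4.6 applies at $j=0$ with constant $M$. Hence $q_0\le b_1(M)$. Enlarge $C_0$ so that it also serves in the last claim of Lemma 4.2, and set $b_0=\max\{M,C_0e^{b_1+1}\}$.

Suppose the hypotheses hold at the fast indices $0,\dots,j$. By (4.6), $\sum_{i\le j}H_i^\gamma\le C\delta^\gamma$. For small $\delta$, (4.8) therefore gives $q_j,q_{j+1}\le b_1+1$. It follows that
$$\mathfrak h_j^2\le C_0V_j\le C_0e^{2b_1+2}V_{j+2}\le C_0^2e^{2b_1+2}\mathfrak h_{j+1}^2.$$
This closes the induction, and (4.9) follows from Lemma 4.6. ∎

We now fix $\delta=\delta(M)$. For fast $j$, set
$$\Psi_j=q_j+b+\frac{2b+1}{1-L^{-\gamma/2}}H_j^\gamma\ge0.$$
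If $j+1$ is fast, then (4.6) and (4.9) give $\Psi_j-\Psi_{j+1}\ge|q_j-q_{j+1}|+H_j^\gamma$. Define
$$\Phi_j=\mathcal N_j+(\mathcal N_j-\tfrac14)_+\Psi_j,\qquad w_j=\Phi_j-\Phi_{j+1},$$
where the product is zero if $j$ is not fast. Then $|\Phi_j|\le\Lambda=\Lambda(M)$ on $\Sigma$, and
$$w_j\ge\mathcal N_j-\mathcal N_{j+1}\ge\sigma\int_{r_{j+1}}^{r_j}\mathcal D\,\frac{dr}r,\tag{4.10}$$
$$w_j\ge\tfrac1{12}\big(|q_j-q_{j+1}|+H_j^\gamma\big)\qquad\text{if }\mathcal N_{j+1}\ge\tfrac13.\tag{4.11}$$

## 5. Covering theorem

The main result of this section is a uniform version of Theorem 1.1.

**Theorem 5.1.** *There exists $C=C(m,n,Q,\eta,M)$ such that the set $\Sigma$ of $(M,\delta(M))$-controlled points satisfies*
$$\operatorname{Vol}\big(\mathbf B_r(\Sigma\cap\mathbf B_s(x))\big)\le Cs^{m-2}r^{n+2}\qquad\text{for all }x\text{ and }0<r\le s\le1.$$

We begin by describing the limits used in the proof. Consider currents $T_k$, points $x_k\in\Sigma_k$ and indices $j=j_k\ge1$. Rescale so that $x_k=0$ and $r_j=1$. If $H(0,1)\to0$, rotate so that the planar pairs of Lemma 4.2(a) lie over a fixed plane $\pi$. We take $h_k^2=CH(0,1)$ for these pairs and denote their blow-up by $u$.

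After passing to a subsequence, one of the following holds:

- (I) $H(0,1)\ge c>0$, and $T_k\to T_\infty$;
- (II) $H(0,1)\to0$ and $u^\circ\not\equiv0$;
- (III) $H(0,1)\to0$ and $u^\circ\equiv0$.

Let $\ell_y$ be the first-order Taylor polynomial of $\bar u$ at $y$.

**Lemma 5.2.** *Assume (II) or (III). Let $x_k'\in\Sigma_k\cap\mathbf B_1$ converge to $y$.*

*(a) For $\rho\in(0,1]$,*
$$h_k^{-2}H(x_k',\rho)\to H_{u-\ell_y}(y,\rho)>0,\qquad\mathcal N(x'_k,\rho)\to\tfrac14\rho\,\partial_\rho\log H_{u-\ell_y}(y,\rho).$$
*In case (III), the last limit is at least $\frac12$.*

*(b) In case (II), put $v=u^\circ$. In case (III), let $v$ be the blow-up of the fitted pairs of Lemma 4.6. Then $v$ is a nonzero Dir-minimizer with zero average, and for each fixed $i\ge0$,*
$$q_{j+i}(x'_k)\to\log\frac{H_v(y,L^{-i})}{H_v(y,L^{-i-1})}.$$

*(c) We have $v(y)=0$.*

*Proof.* (a) By Lemma 3.5(b), the normalized height of $x'_k$ tends to $\bar u(y)$. By (3.5) and (3.7), $h_k^{-2}H(x_k',\rho)$ therefore converges to the minimum of $H_{u-\ell}(y,\rho)$ over affine $\ell$ with $\ell(y)=\bar u(y)$. Orthogonality of spherical harmonics shows that the minimum is attained at $\ell_y$. Taking $x_k'=0$ shows that $u$ is not $Q$ copies of an affine map. Positivity follows from Theorem 2.1(b).

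Since $H$ and $\omega$ tend to zero, (4.4) gives $\mathcal N=\dot H/4H+o(1)$ locally uniformly on $(0,2)$. The integrals of the monotone functions $\mathcal N(x_k',\cdot)$ thus converge, which implies pointwise convergence to the stated continuous limit. In case (III), $u-\ell_y$ is harmonic and vanishes to second order at $y$, so the limit is at least $\frac12$.

(b) In case (II), apply Lemma 3.6 to the planar pairs. The fitted maps, divided by $h_k$, converge uniformly to $\bar u$. In case (III), the index $j$ is fast by (a), so Lemma 4.6 applies. The blow-up is nonzero by (4.7), and has zero average by Lemma 3.6. In both cases, the limit of $q_{j+i}$ follows from (3.5) and (3.8).

(c) In case (II), this is Lemma 3.5(b). In case (III), suppose $v(y)\ne0$. The limits in (b) then tend to $-2\log L$ as $i\to\infty$. By (a) and a diagonal argument, there are fast indices $i_k\ge j_k$ at $x_k'$ with $q_{i_k}\to-2\log L$ and $H_{i_k}\to0$. By (4.6) and (4.9),
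$$q_i\le-2\log L+o(1)\qquad\text{for all fast }i\ge i_k.\tag{5.1}$$
Thus $V_i$ grows geometrically. Since $V_i\le H_i\le5\delta$, there is a last fast index $l_k$, and $H_{l_k}\to0$.

Now rescale at $x_k'$ and the index $l_k$. This sequence is not in case (I). It is not in case (III) either, since $l_k+1$ is not fast. So it is in case (II), and its limit $\tilde v$ vanishes at the origin. The function $\log(\rho^2H_{\tilde v}(0,\rho))$ is convex in $\log\rho$ and tends to $-\infty$ as $\rho\to0$. It is therefore strictly increasing. By (b), $\lim q_{l_k}>-2\log L$, which contradicts (5.1). ∎

Since the sequence $x_k'$ is arbitrary, the upper and lower bounds supplied by (a) hold uniformly on $\Sigma_k\cap\mathbf B_1$ for large $k$.

**Proposition 5.3 (Best planes).** *Let $j\ge1$, and let $\mu$ be a finitely supported measure on $\Sigma\cap\mathbf B_{r_j/100}(x)$. Then*
$$\inf_\Pi\int\operatorname{dist}^2(\cdot,\Pi)\,d\mu\le Cr_j^2\int w_j\,d\mu,$$
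*where $\Pi$ ranges over affine $(m-2)$-planes.*

*Proof.* Normalize so that $r_j=1$ and $\mu$ is a probability measure with barycenter $\bar x$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of its covariance matrix, with orthonormal eigenvectors $e_l$. The left side is at most $(n+2)\lambda_{m-1}$.

If the proposition fails, there is a sequence with $\lambda_{m-1}>0$ and $\int w_j\,d\mu=o(\lambda_{m-1})$. Move the origin to a point of the support where $w_j$ is smallest. Then $w_j(0)\to0$ and $\operatorname{spt}\mu\subset\mathbf B_{1/50}$. For $l\le m-1$, put $c_l(x)=\lambda_l^{-1}(x-\bar x)\cdot e_l$. Since $\int c_l^2\,d\mu=\lambda_l^{-1}$,
$$\int c_l\,d\mu=0,\qquad\int c_l(x)\,x\,d\mu=e_l,\qquad\int|c_l|\,w_j^{1/2}d\mu\to0.\tag{5.2}$$

By (4.10), each $x\in\operatorname{spt}\mu$ has a radius $\rho\in[\frac14,\frac12]$ with $\mathcal D(x,\rho)\le Cw_j(x)$. By (4.1),
$$\int_{\mathbf B_{1/10}}|P^\perp(X-x)|^2d\|T_k\|\le Cw_j(x).$$
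The triangle inequality in $L^2$ and (5.2) then give
$$\int_{\mathbf B_{1/10}}|P^\perp e_l|^2d\|T_k\|\to0\qquad\text{for }l\le m-1.\tag{5.3}$$

In case (I), $T_\infty$ is a cone in $\mathbf B_1$, because $w_j(0)\to0$. By (5.3), it is invariant in $m-1$ directions. A one-dimensional minimizing cone is a line, so $T_\infty$ is supported in a plane. This contradicts $H(0,1)\ge c$.

In cases (II) and (III), (5.3) shows that the $e_l$ subconverge to orthonormal vectors in $\pi$. Let $g_k=|f_k^\circ|/h_k$, using the planar pairs in case (II) and the fitted pairs in case (III). Then $g_k\to g:=|v|$ strongly in $L^2$ and weakly in $W^{1,2}$. For each $x\in\operatorname{spt}\mu$, there is a number $a_x$ such that
$$\int_{K_k\cap B_{1/10}}|(y-\pi x)\cdot\nabla g_k-a_xg_k|^2\le Cw_j(x),\tag{5.4}$$
with $C$ independent of $k$ and $x$. In case (II), this follows from (3.6) and the bound on $\mathcal D(x,\rho)$, since $H(x,\rho)$ is comparable to $h_k^2$. In case (III), it follows from (3.6), (4.8) and (4.11). Here we use that $\mathcal N_{j+1}(x)\ge\frac13$ and that $H_j(x)$ is comparable to $H_j(0)$, by Lemma 5.2(a).

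Combining (5.2) and (5.4), we find numbers $t_{l,k}$ such that
$$\|\pi e_l\cdot\nabla g_k-t_{l,k}g_k\|_{L^2(K_k\cap B_{1/10})}\to0.$$
They are bounded, because $g\not\equiv0$ on $B_{1/10}$. In the limit, $\partial_{e_l}g=t_lg$ for $l\le m-1$. The function $g$ is continuous, and $g(0)=0$ by Lemma 5.2(c). So $g$ vanishes on an $(m-1)$-dimensional disc, contradicting Theorem 2.1(c). ∎

We call points $x_0,\dots,x_{m-2}$ *$t$-independent* if each $x_a$ with $a\ge1$ has distance at least $t$ from the affine span of its predecessors. A set containing no such points lies within distance $t$ of an $(m-3)$-plane.

**Proposition 5.4 (Cone splitting).** *For any $\lambda,\delta_1>0$, there exists $\delta_2>0$ with the following property. Let $x\in\Sigma$, $j\ge1$ and $t\in\mathbb R$. Suppose $x_0,\dots,x_{m-2}\in\Sigma\cap\mathbf B_{r_j/100}(x)$ are $\lambda r_j$-independent, and*
$$t-\delta_2\le\Phi_{j+1}(x_a)\le\Phi_j(x_a)\le t\qquad\text{for all }a.$$
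*Then $\Phi_{j+1}(x)\ge t-\delta_1$.*

*Proof.* Take a sequence with $\delta_2\to0$, rescaled so that $x_0=0$ and $r_j=1$. Let $x_a\to y_a$ and $x\to y$. The points $y_a$ span an $(m-2)$-plane $\Pi$, and $w_j(x_a)\to0$. It suffices to show that $\Phi_{j+1}(x)-\Phi_{j+1}(0)\to0$ along a subsequence.

In case (I), $T_\infty$ is a cone about each $y_a$. Hence in $\mathbf B_1$ it is the product of $\Pi$ with a non-flat two-dimensional minimizing cone. Such a cone is a sum of at least two planes meeting only at the origin [Mo]. The total multiplicity is at most $Q$, so the density off $\Pi$ is at most $Q-1$. Upper semicontinuity of the density gives $y\in\Pi$.

Therefore $\omega$ and $H$ converge to the same constants at $x$ and at $0$, for all radii up to $\frac12$. In particular, $\mathcal N_{j+1}(x)-\mathcal N_{j+1}(0)\to0$. By (4.6), the index $j+1$ is eventually fast at neither point. This settles case (I).

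In cases (II) and (III), we use (4.10), Lemma 5.2(a) and Theorem 2.1(b). They show that $u-\ell_{y_a}$ is homogeneous about $y_a$ in $B_1(y_a)$. Hence so are $D^2\bar u$ and $|u^\circ|$. In case (III), (4.11) and Lemma 5.2(b) show that the convex function $\log H_v(y_a,\cdot)$ is affine on $[L^{-2},1]$. Thus $|v|$ is homogeneous about $y_a$ in both cases.

Suppose a function is homogeneous of degree $\alpha$ about $0$, and also homogeneous about $y_a$. Subtracting the Euler equations shows that its derivative along $y_a$ is a constant multiple of it. That derivative then has both degrees $\alpha$ and $\alpha-1$, so it vanishes. Consequently, $D^2\bar u$, $|u^\circ|$ and $|v|$ are invariant along $\Pi$.

By Lemma 5.2(c), $v(y)=0$. If $y\notin\Pi$, then $v$ would vanish on a piece of an $(m-1)$-plane. Hence $y\in\Pi$. It follows that $|u-\ell_y|(y+\cdot)=|u-\ell_0|$ and $|v|(y+\cdot)=|v|$. By Lemma 5.2, $\mathcal N_{j+1}$ and $q_{j+1}$ have the same limits at $x$ and at $0$. Since $H_{j+1}\to0$, so does $\Phi_{j+1}$. ∎

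Next, we bound the packing measure of a region on which $\Phi$ is pinched. The argument is that of [NV1]. Write $s_j=r_{j+1}$.

**Lemma 5.5.** *There are $\delta_1,C_1>0$ with the following property. Let $i\ge1$, and let $F\subset\Sigma$ be a finite set in a ball of radius $s_i$. Suppose that integers $j(x)\ge i$ are given such that the balls $\mathbf B_{s_{j(x)}}(x)$, $x\in F$, are disjoint and $\Phi_i(x)-\Phi_{j(x)}(x)\le\delta_1$. Then*
$$\sum_{x\in F}s_{j(x)}^{m-2}\le C_1s_i^{m-2}.$$

*Proof.* Put $\rho_x=s_{j(x)}$ and $\mu_t=\sum_{\rho_x\le t}\rho_x^{m-2}\delta_x$. Set $w(x,\rho)=w_l(x)$ for $\rho\in(s_{l+1},s_l]$. Then $\int_{\rho_x}^{s_i}w(x,\rho)\,d\rho/\rho\le C\delta_1$.

We claim that $\mu_t(\mathbf B_t(y))\le C_Rt^{m-2}$ for all $y$ and all $t\le s_i/10$. This is trivial for small $t$. Suppose it holds up to $t/2$. Covering by smaller balls, and using disjointness to count the points with $\rho_x>t/2$, we obtain
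$$\mu_{\min\{\rho,t\}}(\mathbf B_\rho(y))\le C\rho^{m-2}\qquad\text{for all }y\text{ and }\rho\le4t.\tag{5.5}$$

Let $\nu$ be the restriction of $\mu_t$ to a ball of radius $t$, and let $x'\in\operatorname{spt}\nu$. If $\beta_\nu(x',\rho)\ne0$, then $\mathbf B_\rho(x')$ contains a second point of the support. By disjointness, every point $x$ of the support in this ball has $\rho_x<\rho$. For $\varrho\le2t$, Proposition 5.3, Fubini's theorem and (5.5) now give
$$\int_{\mathbf B_\varrho(y)}\int_0^\varrho\beta_\nu^2\,\frac{d\rho}\rho\,d\nu\le C\int_{\mathbf B_{2\varrho}(y)\cap\{\rho_x<\varrho\}}\int_{\rho_x}^\varrho w(x,\rho)\frac{d\rho}\rho\,d\nu(x)\le C\delta_1\varrho^{m-2}.$$
For small $\delta_1$, Theorem 2.5 proves the claim at scale $t$. Only boundedly many points have $\rho_x>s_i/10$, so the lemma follows. ∎

*Proof of Theorem 5.1.* Fix $l\ge1$. Let $\mathcal P(t)$ be the supremum of $\#F\cdot(s_l/s_i)^{m-2}$. Here $1\le i\le l$, and $F\subset\Sigma$ is a $2s_l$-separated set in a ball of radius $s_i$ on which $\Phi_i\le t$. This supremum is finite, and it vanishes for $t<-\Lambda$. It suffices to bound $\mathcal P(\Lambda)$ independently of $l$.

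Let $N\ge1$ be an integer to be chosen. Take $\delta_1$ from Lemma 5.5, and $\delta_2$ from Proposition 5.4 with $\lambda=L^{-N-1}$.

Given such $i$ and $F$, let $j(x)$ be the largest $j\in[i,l]$ with $\Phi_j(x)\ge t-\delta_1$. Put $j(x)=i$ if there is none. Choose a Vitali subfamily $F'\subset F$ such that the balls $\mathbf B_{s_{j(x)}}(x)$ are disjoint and their fivefold enlargements cover $F$. By Lemma 5.5,
$$\sum_{x\in F'}s_{j(x)}^{m-2}\le C_1s_i^{m-2}.\tag{5.6}$$

Fix $x\in F'$ and write $j=j(x)$. If $j\ge l-N$, then $\mathbf B_{5s_j}(x)$ contains at most $C(N)$ points of $F$. Otherwise $\Phi_{j+1}(x)<t-\delta_1$, and we divide $F\cap\mathbf B_{5s_j}(x)$ into two parts.

The points with $\Phi_{j+1}\ge t-\delta_2$ lie within $s_{j+N}$ of an $(m-3)$-plane, by Proposition 5.4. They are covered by $C_2L^{N(m-3)}$ balls of radius $s_{j+N}$, where $C_2=C_2(m,n)$. Their number is therefore at most
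$$C_2L^{-N}\mathcal P(t)(s_j/s_l)^{m-2}.$$

The remaining points are covered by boundedly many balls of radius $s_{j+1}$. Their number is at most $C\mathcal P(t-\delta_2)(s_j/s_l)^{m-2}$.

Summing over $F'$ and using (5.6), we obtain
$$\mathcal P(t)\le C_1\big(C(N)+C_2L^{-N}\mathcal P(t)+C\mathcal P(t-\delta_2)\big).$$
Choose $N$ with $C_1C_2L^{-N}\le\frac12$. Then $\mathcal P(t)\le C+C\mathcal P(t-\delta_2)$, and at most $2\Lambda/\delta_2+1$ iterations give $\mathcal P(\Lambda)\le C$.

Thus the part of $\Sigma$ in any ball of radius $s_i$ is covered by $C(s_i/s_l)^{m-2}$ balls of radius $2s_l$. The volume estimate follows. ∎

## 6. Proof of Theorem 1.1

Take $\epsilon_0=\min\{\delta(2),\epsilon(2)/7,1/2\}$, where $\epsilon(\cdot)$ is the constant of Proposition 4.3. We may assume that $p$ is singular and $\Theta(p)\ge Q-1+\eta$, since otherwise $\mathcal S$ is empty for small $r_p$.

By Theorem 5.1, it suffices to find $M$ and $r>0$ such that, for $T_{p,r}$, every point near the origin with density at least $Q-1+\eta$ is $(M,\delta(M))$-controlled.

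**Case 1:** Some tangent cone at $p$ is not flat. At the vertex of this cone, $H>0$ and $\omega=\Theta(p)-Q<\epsilon_0$ are independent of the radius. We claim that $\omega\le H/7$. Otherwise $H<7\epsilon_0\le\epsilon(2)$, and (4.4) with $\dot H=0$ gives $J\le1/40$, a contradiction.

So the vertex satisfies (c1), (c2) and the first alternative of (c3) with $M=2$, all with strict inequality. These conditions persist for a nearby rescaling $T_{p,r}$ and for nearby centers.

**Case 2:** All tangent cones at $p$ are flat. Then $\Theta(p)=Q$. Consider
$$F(r)=H(p,r)\,\mathfrak h(p,r)\ge c\,\mathfrak h(p,r)^3.$$
By Theorem 2.4, $F$ is positive and does not vanish to infinite order. Hence
$$\liminf_{r\to0}\frac{F(2Lr)}{F(r/2)}<\infty.$$
Both $r^{m+2}H(p,r)$ and $r\mathfrak h(p,r)$ are nondecreasing. So there are a constant $C$ and a sequence $r\to0$ along which
$$H(p,Lr)\le CH(p,r),\qquad\mathfrak h(p,2Lr)\le C\mathfrak h(p,r/2).$$

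For $|x-p|<r/4$, inclusion of balls gives $0<\mathfrak h(x,Lr)\le4C\mathfrak h(x,r)$. Set $M=4C+1$, and choose $r$ in the sequence so small that $\omega(p,2Lr)<\delta(M)$. Since $\omega$ and $H$ are continuous in the center, (c1) and (c2) also hold for $T_{p,r}$ near the origin.

In both cases, Theorem 5.1 yields (1.1) after scaling back. This proves Theorem 1.1. ∎
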